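\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bm}{\mathbf m}
\newcommand{\bq}{\mathbf q}
\newcommand{\Poi}{\mathbf{Poi}}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathrm A}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\hG}{\widehat\Gamma}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[The specific non-local Wasserstein distance]{The Specific Non-local Wasserstein Distance as a Large Volume Limit: A Short Proof}
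\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huesmann and Stange showed that their non-local transport distance between stationary point processes of finite specific entropy is the large volume limit of the normalised distances of Dello Schiavo, Herry, and Suzuki. We give a short and self-contained proof, valid for all stationary point processes of finite intensity. We average the translates of an almost optimal curve in a single box and take a weak limit. The argument involves no tiling, no densities with respect to the Poisson process, and no entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dynamical transport distances in the spirit of Benamou and Brenier \cite{BB} turn many Markov semigroups into gradient flows of an entropy. For the Ornstein--Uhlenbeck semigroup on point configurations, such a distance $\W_0$ was found by Dello Schiavo, Herry, and Suzuki \cite{DHS}. Huesmann and Stange \cite{HS} introduced its counterpart per unit volume, $\W_s$, for stationary point processes. Their central theorem expresses $\W_s$ as a limit of $\W_0$ over growing boxes, and their gradient flow and functional inequality results are deduced from it.

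This note proves that theorem from two observations:
\begin{itemize}
\item the action of a curve is the total mass of a measure that records where the cost is paid, so the cost of an average of translates is bounded by Jensen's inequality and Fubini's theorem;
\item the logarithmic mean vanishes when one argument does, so a flux of bounded action is small on sets of small probability, which lets us pass to the limit.
\end{itemize}

\subsection{Setting and Main Results}
We keep the definitions of \cite{HS}, which are recalled in full in Section \ref{sec:prelim}. Write $\Lambda_r=[-r/2,r/2]^d$, and let $\mathcal P_s(\Gamma)$ be the set of laws of simple stationary point processes on $\R^d$ with finite intensity. A solution $(\bP,\bV)$ of the non-local continuity equation consists of a curve of laws and a flux describing the creation and removal of points. It has an action $\A(\bP,\bV)$, and $\W_0^2$ is the infimum of the action for given endpoints. With $\CE^s(\bP_0,\bP_1)$ denoting the stationary solutions from $\bP_0$ to $\bP_1$, one sets
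\begin{equation}\label{eq:Ws}
\W_s^2(\bP_0,\bP_1):=\inf\Big\{\sup_{n\in\N}n^{-d}\A(\bP_{|\Lambda_n},\bV_{|\Lambda_n}):(\bP,\bV)\in\CE^s(\bP_0,\bP_1)\Big\}.
\end{equation}

\begin{thm}\label{thm:main}
For all $\bP_0,\bP_1\in\mathcal P_s(\Gamma)$,
\begin{align*}
\W_s^2(\bP_0,\bP_1)
&=\inf\Big\{\lim_{n\to\infty}n^{-d}\A(\bP_{|\Lambda_n},\bV_{|\Lambda_n}):(\bP,\bV)\in\CE^s(\bP_0,\bP_1)\Big\}\\
&=\lim_{n\to\infty}n^{-d}\,\W_0^2(\bP_{0|\Lambda_n},\bP_{1|\Lambda_n}).
\end{align*}
Each limit exists in $[0,\infty]$ and equals the corresponding supremum over $n$. The infimum is attained whenever it is finite.
\end{thm}

This contains \cite[Theorems 1.4 and 6.1]{HS}, where the endpoints are assumed to have finite entropy.

The substance of the theorem is to produce a stationary solution from solutions in boxes. In \cite{HS}, space is tiled with independent copies of an optimal curve. This requires a product construction for solutions, additivity and super-additivity of the Lagrange functional, and Fekete's lemma. The additivity properties are proved through Poisson densities, whose existence is derived from the geodesic convexity of the entropy in \cite{DHS}. Finally the tiles are sent to infinity using lower semicontinuity of $\W_s$, which rests on the compactness theorem of \cite{DHS} and a projective limit.

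Here we keep one box, leave the rest of space empty, and shift the box at random. Of the steps just listed only a compactness argument remains, and we prove it directly (Proposition \ref{prop:compact}). Apart from the definitions and a description of the topology, the proof of Theorem \ref{thm:main} uses no result of \cite{HS} or \cite{DHS}.

\subsection{Connection to the Literature}
Transport distances built on the logarithmic mean originate with Maas \cite{Maas} and Mielke \cite{Mielke}, and were extended to jump processes by Erbar \cite{Erbar}. Distances per unit volume for diffusive dynamics appear in \cite{EHJM,HL}.

The closest work besides \cite{HS} is the recent preprint of Erbar, Huesmann, and Stange \cite{EHS}. They treat a class of Papangelou reference processes that includes the Poisson process, and obtain the limit formula from a $\Gamma$-convergence theorem. They state the formula for all stationary endpoints, so we claim no priority for removing the entropy assumption. We know their argument only from the outline in their introduction, and the comparison of proofs above refers to \cite{HS}.

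The tools used here are classical. The static analogue of Theorem \ref{thm:main} is due to Gray, Neuhoff, and Shields \cite{GNS}; see \cite{RS} for random fields. Averaging over translates is the Krylov--Bogolyubov device, and it was applied to optimal transport in boxes in \cite{HSt}. Convex homogeneous functions of measures go back to Goffman and Serrin \cite{GS} and Reshetnyak \cite{Re}. Bounding the flux by the action and extracting limits of space-time measures follows the pattern of \cite{DNS,Erbar,DHS}. The lower bound on $\W_s$ by restriction, and the way functional inequalities are deduced from Theorem \ref{thm:main}, are as in \cite{HS}.

\subsection{Structure of the Paper}
Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:ce} puts the continuity equation in integrated form. Section \ref{sec:action} treats the action as a measure and proves compactness. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Section \ref{sec:cons} records its main consequences.

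\section{Preliminaries}\label{sec:prelim}

We write $\lambda$ for Lebesgue measure on $\R^d$ and $m(f)=\int f\,\dd m$. Weak convergence means convergence against bounded continuous functions.

\subsection{Point Processes}
Let $\hG$ be the Polish space of locally finite counting measures on $\R^d$, with multiple points allowed, under the vague topology. A subset is relatively compact if and only if $\xi(\Lambda_k)$ is bounded on it for every $k$. The functions
\[
e_f(\xi):=e^{-\xi(f)},\qquad f\in\mathcal C_c^+(\R^d),
\]
determine laws on $\hG$ and their weak convergence; see \cite[Chapter 4]{Kal} for these facts. A Borel function $F$ on $\hG$ is \emph{local} if $F(\xi)=F(\xi_{|B})$ for some bounded Borel set $B$. We put $D_zF(\xi)=F(\xi+\delta_z)-F(\xi)$. A law $\bR$ has the intensity measure $\mathrm I_\bR(B)=\int\xi(B)\,\bR(\dd\xi)$ and the reduced Campbell measure
\[
C_\bR(G)=\iint G(\xi-\delta_z,z)\,\xi(\dd z)\,\bR(\dd\xi).
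\]
Shifts act by $\Theta_u\xi=\xi(\cdot+u)$ and $\Theta_u(\xi,z)=(\Theta_u\xi,z-u)$. They act on measures by push-forward and leave time variables unchanged.

Let $\Lambda$ be a closed cube or $\R^d$. Then $\Gamma_\Lambda\subset\hG$ denotes the simple configurations with no point outside $\Lambda$, and $\Gamma=\Gamma_{\R^d}$. The space $\mathcal P_1(\Gamma_\Lambda)$ consists of the laws on $\Gamma_\Lambda$ with locally finite intensity. A sequence $\bR_n$ converges to $\bR$ in this space if and only if $\bR_n(e_f)\to\bR(e_f)$ and $\mathrm I_{\bR_n}(f)\to\mathrm I_\bR(f)$ for all $f\in\mathcal C_c^+(\Lambda)$ \cite[Proposition 2.12]{DHS}. The shift-invariant elements of $\mathcal P_1(\Gamma)$ form $\mathcal P_s(\Gamma)$.

\subsection{Transport Distances}
A \emph{flux} on $\Lambda$ is a Borel family $\bV=(\bV_t)_{t\in[0,1]}$ of signed measures on $\Gamma_\Lambda\times\Lambda$ such that $t\mapsto|\bV_t|(\Gamma_\Lambda\times B)$ is finite and integrable for each bounded $B$.

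\begin{dfn}
A \emph{solution on $\Lambda$} is a pair of a continuous curve $\bP=(\bP_t)_{t\in[0,1]}$ in $\mathcal P_1(\Gamma_\Lambda)$ and a flux $\bV$ on $\Lambda$ such that
\begin{equation}\label{eq:ce}
\tfrac{\dd}{\dd t}\bP_t(e_f)=\bV_t(De_f),\qquad f\in\mathcal C_c^+(\Lambda),
\end{equation}
in the sense of distributions on $(0,1)$. For $\bP_0,\bP_1\in\mathcal P_s(\Gamma)$, the set $\CE^s(\bP_0,\bP_1)$ consists of the solutions on $\R^d$ with these endpoints for which every $\bV_t$ is shift-invariant.
\end{dfn}

The restrictions $\bP_{t|\Lambda}$ and $\bV_{t|\Lambda}$ are the images of $\bP_t$ and $\one_\Lambda(z)\bV_t$ under $\xi\mapsto\xi_{|\Lambda}$.

The logarithmic mean $\theta(x,y)=\int_0^1x^sy^{1-s}\,\dd s$ is continuous, concave, and non-decreasing in each variable on $[0,\infty)^2$. It satisfies $\theta(x,y)\le x+y$ and $\theta(0,y)=0$. Put
\[
\alpha(x,y,w)=\frac{w^2}{\theta(x,y)},
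\]
with $0/0=0$, and with $\alpha=\infty$ if $x<0$ or $y<0$. Then $\alpha:\R^3\to[0,\infty]$ is convex, lower semicontinuous, and positively homogeneous. For an $\R^3$-valued measure $\bm$, homogeneity shows that the non-negative measure
\[
\alpha[\bm]:=\alpha\Big(\frac{\dd\bm}{\dd\sigma}\Big)\,\sigma
\]
does not depend on the dominating measure $\sigma$. The action of a solution on $\Lambda$ is
\[
\A(\bP,\bV)=\int_0^1\mathcal L(\bP_t,\bV_t)\,\dd t,\qquad
\mathcal L(\bP_t,\bV_t)=\alpha[(\bP_t\otimes\lambda,C_{\bP_t},\bV_t)](\Gamma_\Lambda\times\Lambda).
\]
For a cube $\Lambda$, the quantity $\W_0^2$ is the infimum of $\A$ over solutions on $\Lambda$ with prescribed endpoints. The distance $\W_s$ is given by \eqref{eq:Ws}. As usual, $\inf\emptyset=\infty$.

\section{The Continuity Equation on $\R^d$}\label{sec:ce}

Set
\[
X=[0,1]\times\hG\times\R^d,\qquad X_B=[0,1]\times\hG\times B.
\]
Signed measures on $X$ are only required to be defined and finite on each $X_B$ with $B$ bounded. We identify a flux with the measure $\bV=\dd t\,\bV_t$ on $X$, and consider the identity
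\begin{equation}\label{eq:int}
\bP_t(F)=\bP_0(F)+\int_X\one_{[0,t]}(s)\,D_zF(\xi)\,\bV(\dd s,\dd\xi,\dd z)\qquad\text{for all }t\in[0,1].
\end{equation}
The first part of the next lemma is a variant of \cite[Proposition 4.8]{DHS}.

\begin{lem}\label{lem:ce}
Let $(\bP_t)_{t\in[0,1]}$ be laws on $\hG$ with $\mathrm I_{\bP_0}$ locally finite, and let $\bV$ be a signed measure on $X$.
\begin{enumerate}
\item[(i)] If \eqref{eq:int} holds for all $F=e_f$, then it holds for every local $F\ge0$ with $DF$ bounded.
\item[(ii)] Suppose that all $\bP_t$ are carried by $\Gamma_\Lambda$ and that $\bV$ is a flux on $\Lambda$. Then $(\bP,\bV)$ is a solution on $\Lambda$ if and only if \eqref{eq:int} holds for all $F=e_f$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix a bounded open set $B$. If $F$ depends only on $\xi_{|B}$, then $DF$ vanishes outside $X_B$. Hence the bounded functions of $\xi_{|B}$ that satisfy \eqref{eq:int} form a vector space closed under bounded pointwise limits. It contains the multiplicative class $\{e_f:f\in\mathcal C_c^+(B)\}$, so by the monotone class theorem it contains all bounded Borel functions of $\xi_{|B}$. For unbounded $F$, apply this to $F\wedge k$ and use $|D(F\wedge k)|\le|DF|$.

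(ii) The elements of $\mathcal C_c^+(\Lambda)$ are the restrictions of those of $\mathcal C_c^+(\R^d)$. For a continuous curve, \eqref{eq:int} is therefore the integrated form of \eqref{eq:ce}. Moreover, \eqref{eq:int} for $F=e_f$ and, by (i), for $F(\xi)=\xi(f)$ implies that $\bP$ is a continuous curve in $\mathcal P_1(\Gamma_\Lambda)$.
\end{proof}

In particular, \emph{a solution on a cube is also a solution on $\R^d$}, with no points outside the cube. Since \eqref{eq:int} is linear and $D(F\circ\Theta_u)=(DF)\circ\Theta_u$, averaging the shifts of a solution over a bounded set gives a solution. For the same reason every $\bP_t$ is stationary when $(\bP,\bV)\in\CE^s(\bP_0,\bP_1)$.

\section{The Action Functional}\label{sec:action}

\subsection{The Action as a Measure}
We need the following standard properties of $\alpha[\,\cdot\,]$.

\begin{lem}\label{lem:alpha}
For finite $\R^3$-valued measures on a Polish space $Y$, the following hold.
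\begin{enumerate}
\item[(i)] $\alpha[T_\#\bm]\le T_\#\alpha[\bm]$ for every Borel map $T$ into a Polish space.
\item[(ii)] $\alpha[\int\bm_u\,\dd u]\le\int\alpha[\bm_u]\,\dd u$ for every Borel family with $\int|\bm_u|(Y)\,\dd u<\infty$.
\item[(iii)] If $\bm^n\to\bm$ weakly, then $\alpha[\bm](Y)\le\liminf_n\alpha[\bm^n](Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\alpha$ is the support function of a closed convex set $K\subset\R^3$ containing $0$. All three claims follow at once from the formula
\[
\alpha[\bm](E)=\sup_\phi\int_E\phi\cdot\dd\bm,
\]
in which $\phi:Y\to K$ may range over either the bounded Borel maps or the bounded continuous maps. In this formula, ``$\ge$'' is clear. For ``$\le$'', take a dense sequence $k_1=0,k_2,\dots$ in $K$, let $\phi_j(y)$ be the first maximiser of $k\cdot\frac{\dd\bm}{\dd\sigma}(y)$ among $k_1,\dots,k_j$, and use monotone convergence. To pass to continuous maps, approximate $\phi_j$ in $L^1(|\bm|)$ by bounded continuous maps and compose them with the $1$-Lipschitz projection onto $K$.
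\end{proof}

To a solution $(\bP,\bV)$ we attach its \emph{triple} of measures on $X$,
\begin{equation}\label{eq:triple}
\bm=(\mu,\nu,\bV),\qquad\mu=\dd t\,\bP_t\otimes\lambda,\qquad\nu=\dd t\,C_{\bP_t}.
\end{equation}
Forming the triple commutes with shifts and averages. Taking $\sigma=\dd t\,(\bP_t\otimes\lambda+C_{\bP_t}+|\bV_t|)$ shows that $\A(\bP,\bV)=\alpha[\bm](X)$. This includes solutions on a cube, because $\alpha(x,y,0)=0$ for $x,y\ge0$. If the action is finite, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_{\R^d}\alpha[\bm](X_{B+u})\,\dd u=\lambda(B)\,\A(\bP,\bV).
\end{equation}
Next let $E\subset X_B$ be a Borel set, with $B$ bounded and $\alpha[\bm](E)<\infty$. Applying Lemma \ref{lem:alpha}(i) to $\one_E(\mu,\nu,|\bV|)$ and a constant map gives the flux bound
\begin{equation}\label{eq:flux}
|\bV|(E)^2\le\alpha[\bm](E)\;\theta\big(\mu(E),\nu(E)\big).
\end{equation}

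\begin{lem}\label{lem:restrict}
Let $(\bP,\bV)$ be a solution on $\R^d$ with triple $\bm$, and let $\Lambda$ be a closed cube. Then $(\bP_{|\Lambda},\bV_{|\Lambda})$ is a solution on $\Lambda$, and $\A(\bP_{|\Lambda},\bV_{|\Lambda})\le\alpha[\bm](X_\Lambda)$.
\end{lem}

\begin{proof}
For $F(\xi)=e_f(\xi_{|\Lambda})$ we have $D_zF(\xi)=\one_\Lambda(z)(D_ze_f)(\xi_{|\Lambda})$, so the first claim follows from Lemma \ref{lem:ce}. On $X_\Lambda$, the triple of the restriction is the image of $\bm$ under $(t,\xi,z)\mapsto(t,\xi_{|\Lambda},z)$. Now apply Lemma \ref{lem:alpha}(i).
\end{proof}

\subsection{Compactness}
Let $\mathcal C_{b,0}(X)$ denote the bounded continuous functions on $X$ that vanish outside some $X_B$ with $B$ bounded.

\begin{prop}\label{prop:compact}
Let $(\bP^n,\bV^n)$ be solutions on $\R^d$ with triples $\bm^n$. Assume that $\bP_0^n$ converges weakly to a law on $\Gamma$, and that for all bounded Borel sets $B$
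\[
\mathrm I_{\bP^n_0}(B)\le\rho\lambda(B),\qquad\alpha[\bm^n](X_B)\le a_n\lambda(B),
\]
where $\rho<\infty$ and $a_n\to a<\infty$. Then there is a solution $(\bP,\bV)$ on $\R^d$ such that, along a subsequence, $\bP^n_t\to\bP_t$ weakly for every $t$ and $\bV^n(G)\to\bV(G)$ for every $G\in\mathcal C_{b,0}(X)$. Its triple satisfies $\alpha[\bm](X_B)\le a\lambda(B)$ for all bounded Borel sets $B$.
\end{prop}

\begin{proof}
\emph{Step 1: bounds.} Let $b=\sup_na_n$, fix a bounded $B$, and put $M=|\bV^n|(X_B)<\infty$. By \eqref{eq:int} with $F(\xi)=\xi(B)$, we have $\mathrm I_{\bP^n_t}(B)\le\rho\lambda(B)+M$ for all $t$. The same bound then holds for $\nu^n(X_B)$, and \eqref{eq:flux} yields
\[
M^2\le b\lambda(B)\big((1+\rho)\lambda(B)+M\big).
\]
Thus $M\le(b+1+\rho)\lambda(B)$. With $c=b+1+2\rho$ we obtain $\mathrm I_{\bP^n_t}\le c\lambda$ and, by \eqref{eq:flux} again,
\begin{equation}\label{eq:small}
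|\bV^n|(E)^2\le b\lambda(B)\,\theta\big(\mu^n(E),c\lambda(B)\big),\qquad E\subset X_B.
\end{equation}
The right-hand side tends to zero with $\mu^n(E)$, uniformly in $n$.

\emph{Step 2: convergence.} By the intensity bound and Markov's inequality, the family $(\bP^n_t)_{n,t}$ is tight on $\hG$. For compact $B$, the measures $\mu^n$ are therefore tight on $X_B$, and by \eqref{eq:small} so are the $|\bV^n|$. By Prokhorov's theorem and a diagonal argument, along a subsequence the positive and negative parts of $\bV^n$ converge against $\mathcal C_{b,0}(X)$ to measures $W^+$ and $W^-$. Set $\bV=W^+-W^-$.

Apply \eqref{eq:small} to $E=\{|s-t|<\delta\}\cap X_B$ with $B$ open, and let $\delta\downarrow0$. This shows that $W^\pm$ charge no time slice $\{s=t\}$. Hence, for $F=e_f$, the right-hand side of \eqref{eq:int} converges for every $t$. Together with tightness, this implies that each $\bP^n_t$ converges weakly to a law $\bP_t$ on $\hG$, and that $(\bP,\bV)$ satisfies \eqref{eq:int}. Also $\mathrm I_{\bP_t}\le c\lambda$. Define $\bm$ by \eqref{eq:triple}.

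\emph{Step 3: the action.} Let $f\in\mathcal C_c^+(\R^d)$, $\varepsilon>0$, and $\chi(t,\xi,z)=f(z)e^{-\varepsilon\xi(f)}$. For bounded continuous $G$, both
\[
\xi\mapsto\int(G\chi)(t,\xi,z)\,\dd z\qquad\text{and}\qquad\xi\mapsto\int(G\chi)(t,\xi-\delta_z,z)\,\xi(\dd z)
\]
are continuous on $\hG$. They are bounded uniformly in $t$, the second because $\xi(f)e^{-\varepsilon\xi(f)}\le1/\varepsilon$. By Step 2, it follows that $\chi\bm^n\to\chi\bm$ weakly. Homogeneity and Lemma \ref{lem:alpha}(iii) give
\[
\int\chi\,\dd\alpha[\bm]\le\liminf_n\int\chi\,\dd\alpha[\bm^n]\le a\lambda(f).
\]
Letting $\varepsilon\downarrow0$, we see that the $z$-marginal of $\alpha[\bm]$ is at most $a\lambda$.

\emph{Step 4: the limit is a solution.} The derivation of \eqref{eq:flux} applies to $\bm$, and $\theta(0,\cdot)=0$ shows that $\bV=v\mu$ for a Borel function $v$. So $\bV$ has the time slices $\bV_t=v(t,\cdot)\,\bP_t\otimes\lambda$. We replace these by $0$ on the null set of times at which some $|\bV_t|(\hG\times\Lambda_k)$ is infinite.

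Let $F$ be the indicator of having a multiple point in $\Lambda_k$. Then $D_zF(\xi)=0$ unless $z$ is a point of $\xi$, so $DF=0$ holds $\mu$-almost everywhere. By Lemma \ref{lem:ce}(i), $\bP_t(F)=\bP_0(F)=0$. Thus every $\bP_t$ is carried by $\Gamma$ and $\bV$ is a flux on $\R^d$. Lemma \ref{lem:ce}(ii) completes the proof.
\end{proof}

\section{Connection between Transport Distances}\label{sec:main}

Fix $\bP_0,\bP_1\in\mathcal P_s(\Gamma)$ and abbreviate
\[
w_n:=n^{-d}\,\W_0^2(\bP_{0|\Lambda_n},\bP_{1|\Lambda_n}).
\]
We first treat the lower bound on $\W_s$ and the limit along a fixed stationary solution.

\begin{lem}\label{lem:lower}
Let $(\bP,\bV)\in\CE^s(\bP_0,\bP_1)$ and $A_n=\A(\bP_{|\Lambda_n},\bV_{|\Lambda_n})$. Then $w_n\le n^{-d}A_n$ for all $n$, and $n^{-d}A_n\to\sup_kk^{-d}A_k$.
\end{lem}

\begin{proof}
The first claim holds because restrictions are solutions. For the second, let $k<n$ with $A_n<\infty$, and let $\bm$ be the triple of the restriction to $\Lambda_n$. If $u\in\Lambda_{n-k}$, then $\Lambda_k+u\subset\Lambda_n$, so stationarity and Lemma \ref{lem:restrict} give $A_k\le\alpha[\bm](X_{\Lambda_k+u})$. Integrating in $u$ and using \eqref{eq:fubini}, we get
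\[
(n-k)^dA_k\le k^dA_n.
\]
This is trivially true if $A_n=\infty$. Hence $\liminf_nn^{-d}A_n\ge k^{-d}A_k$ for every $k$.
\end{proof}

\subsection{Averaging a Single Box}
For the upper bound we average over a cube slightly larger than the box that carries the solution. The extra margin makes the averaged flux exactly shift-invariant in any fixed window, so there is no boundary flux to estimate.

\begin{lem}\label{lem:upper}
Suppose that $a:=\liminf_nw_n<\infty$. Then there is $(\bP,\bV)\in\CE^s(\bP_0,\bP_1)$ with $\A(\bP_{|\Lambda_k},\bV_{|\Lambda_k})\le ak^d$ for all $k$.
\end{lem}

\begin{proof}
For $n$ in a suitable subsequence, choose solutions $(\bQ^n,\bU^n)$ on $\Lambda_n$ from $\bP_{0|\Lambda_n}$ to $\bP_{1|\Lambda_n}$ that have finite action and satisfy $n^{-d}\A(\bQ^n,\bU^n)\to a$. Regard them as solutions on $\R^d$, with triples $\bq^n$. Put $r=n+\sqrt n$ and
\[
(\bP^n_t,\bV^n_t):=r^{-d}\int_{\Lambda_r}(\Theta_u\bQ^n_t,\Theta_u\bU^n_t)\,\dd u.
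\]
These are solutions on $\R^d$, with triples $\bm^n=r^{-d}\int_{\Lambda_r}\Theta_u\bq^n\,\dd u$.

\emph{Action.} By Lemma \ref{lem:alpha}(i), (ii) and \eqref{eq:fubini}, for bounded $B$,
\[
\alpha[\bm^n](X_B)\le r^{-d}\int_{\R^d}\alpha[\bq^n](X_{B+u})\,\dd u=a_n\lambda(B),\qquad a_n:=r^{-d}\A(\bQ^n,\bU^n)\to a.
\]

\emph{Endpoints.} Let $i\in\{0,1\}$ and let $f\in\mathcal C_c^+(\R^d)$ be supported in $\Lambda_k$. For $u\in\Lambda_{n-k}$, stationarity of $\bP_i$ gives $(\Theta_u\bQ^n_i)(e_f)=\bP_i(e_f)$. Therefore
\[
|\bP^n_i(e_f)-\bP_i(e_f)|\le1-(n-k)^d/r^d\to0,
\]
and $\bP^n_i\to\bP_i$ weakly. Moreover $\mathrm I_{\bP^n_0}\le\mathrm I_{\bP_0}$, which is a finite multiple of $\lambda$.

Proposition \ref{prop:compact} now yields a limiting solution $(\bP,\bV)$ from $\bP_0$ to $\bP_1$. By Lemma \ref{lem:restrict}, it satisfies $\A(\bP_{|\Lambda_k},\bV_{|\Lambda_k})\le ak^d$ for all $k$.

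\emph{Stationarity.} Let $y\in\R^d$ and let $G\in\mathcal C_{b,0}(X)$ vanish outside $X_{\Lambda_k}$. Then
\[
\bV^n(G\circ\Theta_y)=r^{-d}\int_{\Lambda_r+y}\bU^n(G\circ\Theta_u)\,\dd u.
\]
The integrand vanishes for $u\notin\Lambda_{n+k}$, because $\bU^n$ is carried by $X_{\Lambda_n}$. For large $n$, both $\Lambda_r$ and $\Lambda_r+y$ contain $\Lambda_{n+k}$, so $\bV^n(G\circ\Theta_y)=\bV^n(G)$. In the limit, $\Theta_y\bV=\bV$.

By uniqueness of disintegration, for almost every $t$ we have $\Theta_y\bV_t=\bV_t$ for all $y\in\mathbb Q^d$, and then for all $y\in\R^d$ by continuity of the shifts. Set $\bV_t=0$ at the remaining times. This changes neither \eqref{eq:int} nor any action, and gives $(\bP,\bV)\in\CE^s(\bP_0,\bP_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lower}, the supremum in \eqref{eq:Ws} is a limit, which is the first equality. Lemmas \ref{lem:lower} and \ref{lem:upper} give
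\[
\sup_nw_n\le\W_s^2(\bP_0,\bP_1)\le\liminf_{n\to\infty}w_n,
\]
where the second inequality is trivial if its right-hand side is infinite. This proves the second equality. In the finite case, the solution from Lemma \ref{lem:upper} attains the infimum.
\end{proof}

\section{Geodesics, Gradient Flows, and Functional Inequalities}\label{sec:cons}

We close by showing how \cite[Theorems 1.2, 1.3, and 1.5]{HS} follow. Unlike the proof above, this section relies on the finite-volume theory of \cite{DHS}. That paper allows multiple points. This does not affect $\W_0$, since by Step 4 of Proposition \ref{prop:compact} a curve of finite action that starts from a simple process stays simple.

\begin{cor}
$\W_s$ is an extended distance on $\mathcal P_s(\Gamma)$, and any two laws at finite distance are joined by a geodesic.
\end{cor}

\begin{proof}
On each cube, $\W_0$ is an extended distance \cite[Theorem 5.15]{DHS}. By Theorem \ref{thm:main}, $\W_s$ is the supremum of the normalised distances between restrictions, and the restrictions determine a law. This proves the first claim.

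Let $(\bP,\bV)$ be a minimiser and $0=t_0<\dots<t_J=1$. Write $\tau_j=t_j-t_{j-1}$ and $d_j=\W_s(\bP_{t_{j-1}},\bP_{t_j})$. A linear change of time gives
\[
\W_0^2(\bP_{t_{j-1}|\Lambda_n},\bP_{t_j|\Lambda_n})\le\tau_j\int_{t_{j-1}}^{t_j}\mathcal L(\bP_{t|\Lambda_n},\bV_{t|\Lambda_n})\,\dd t.
\]
Divide by $\tau_jn^d$, sum over $j$, and let $n\to\infty$. With the triangle and Cauchy--Schwarz inequalities, this yields
\[
\sum_j\frac{d_j^2}{\tau_j}\le\W_s^2(\bP_0,\bP_1)\le\Big(\sum_jd_j\Big)^2\le\sum_j\frac{d_j^2}{\tau_j}.
\]
Equality forces $d_j=\tau_j\W_s(\bP_0,\bP_1)$ for every $j$.
\end{proof}

Let $\Poi$ be the Poisson law of unit intensity. For $\bR\in\mathcal P_s(\Gamma)$ put $H_n(\bR)=\mathrm{Ent}(\bR_{|\Lambda_n}\,|\,\Poi_{|\Lambda_n})$. The specific relative entropy is $\mathcal E=\lim_nn^{-d}H_n=\sup_nn^{-d}H_n$; see e.g.\ \cite{EHJM}. The Ornstein--Uhlenbeck semigroup $\mathrm S_t$ keeps each point independently with probability $e^{-t}$ and adds an independent Poisson process of intensity $1-e^{-t}$. It preserves stationarity and commutes with restriction.

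\begin{cor}
Let $\bQ,\bR\in\mathcal P_s(\Gamma)$ have finite specific entropy. Then $\W_s^2(\bQ,\Poi)\le\mathcal E(\bQ)$ and, with $\frac{\dd^+}{\dd t}$ the upper right derivative,
\[
\frac{\dd^+}{\dd t}\W_s^2(\mathrm S_t\bQ,\bR)+\W_s^2(\mathrm S_t\bQ,\bR)\le2\big(\mathcal E(\bR)-\mathcal E(\mathrm S_t\bQ)\big),\qquad t\ge0.
\]
\end{cor}

\begin{proof}
We use the Talagrand inequality \cite[Theorem 5.17]{DHS} and the evolution variational inequality \cite[Theorem 5.27]{DHS}, the latter in the integrated form of \cite[Proposition 3.1]{DS}. For $h>0$ they state that
\begin{gather*}
\W_0^2(\bQ_{|\Lambda_n},\Poi_{|\Lambda_n})\le H_n(\bQ),\\
e^h\W_0^2\big((\mathrm S_h\bQ)_{|\Lambda_n},\bR_{|\Lambda_n}\big)+2(e^h-1)H_n(\mathrm S_h\bQ)\le\W_0^2(\bQ_{|\Lambda_n},\bR_{|\Lambda_n})+2(e^h-1)H_n(\bR).
\end{gather*}
After division by $n^d$, Theorem \ref{thm:main} gives the same two inequalities for $\W_s$ and $\mathcal E$. The first shows that $\W_s(\bQ,\bR)<\infty$. The second, with $\bR=\bQ$, shows that $\mathcal E(\mathrm S_h\bQ)\le\mathcal E(\bQ)$. As a supremum of lower semicontinuous functions of $h$, the quantity $\mathcal E(\mathrm S_h\bQ)$ then tends to $\mathcal E(\bQ)$ as $h\downarrow0$. Rearranging the second inequality, dividing by $h$, and letting $h\downarrow0$ proves the claim at $t=0$. For general $t$, replace $\bQ$ by $\mathrm S_t\bQ$.
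\end{proof}

\end{document}
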